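\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{mypro}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbf{P}}
\title{Sets without quadratic configurations: arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
M\'ath\'e constructed subsets of $\R^n$ of Hausdorff dimension $n/d$ that avoid countably many rational polynomials of degree $d$, and Fraser extended this to algebraic coefficients. We show that in degree two the optimal dimension $n/2$ is attained with no hypothesis on the coefficients at all. The same dimension is attained over every non-archimedean local field of characteristic other than $2$. For real polynomials of degree $d$ we obtain dimension $n/d^{m+1}$, where $m$ is the transcendence degree of the coefficient field.
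\end{abstract}

\section{Introduction and Background}

How large can a set be if it contains no nontrivial solution of a given equation? In additive combinatorics size is measured by cardinality, and in geometric measure theory by Hausdorff dimension. The two settings behave very differently: Keleti \cite{Keleti} found a subset of $\R$ of dimension $1$ with no three-term arithmetic progression. Curvature is a real obstruction, however. In even dimensions, every Borel subset of $\R^n$ of dimension greater than $n/2$ contains a right angle \cite{Harangi}. The equations of Euclidean geometry are typically quadratic, and the standard examples of dimension $n/2$ for them, going back to Falconer \cite{Falconer}, are built from lattices. It is natural to ask whether such examples depend on an arithmetic coincidence in the equation.

Let $K$ be a field. We say that $E\subset K^n$ \textbf{avoids} $f:K^{nv}\to K$ if $f(x_1,\ldots,x_v)\neq0$ for all distinct $x_1,\ldots,x_v\in E$. M\'ath\'e \cite{Mathe} proved that any countable family of nonzero polynomials of degree at most $d$ with rational coefficients is avoided by a compact subset of $\R^n$ of dimension $n/d$. The bound does not involve $v$. He also allowed a diffeomorphism to be applied to each point separately, which takes care of all real linear equations; see also \cite{Yavicoli}. Fraser \cite{Fraser} introduced \emph{landmark systems}, used them to obtain $n/d$ for algebraic coefficients, and proved analogues over local fields (see also \cite{FraserLocal}).

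Fraser left open whether suitable landmarks exist for transcendental coefficients. His bound in that case is $n/(dk)$, where $k$ is the dimension over $\Q$ of the span of $1$ and the coefficients. The other general bound is $1/(v-1)$, due to Fraser and Pramanik \cite{FraserPramanik} and extended by Denson, Pramanik and Zahl \cite{DPZ}. For a typical quadratic polynomial, both bounds tend to zero as $v$ grows.

We remove the arithmetic hypothesis in degree two, with no loss of dimension.

\begin{mythm}\label{Quadratic}
Let $K$ be $\R$ or a non-archimedean local field of characteristic other than $2$. Let $f_j:K^{nv_j}\to K$ be any countable family of nonzero polynomials of degree at most $2$. Then there is a compact set $E\subset K^n$ of Hausdorff dimension $n/2$ that avoids every $f_j$.
\end{mythm}

Over $\R$ the value $n/2$ is optimal for every $n$ (Proposition \ref{Sharp}). Thus no Diophantine or genericity condition on a quadratic equation, in however many variables, can force solutions in all sets of dimension $n/2$. In higher degree we obtain a bound that depends on neither $v$ nor $k$.

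\begin{mythm}\label{Higher}
Let $F\subset\R$ be a field of transcendence degree $m<\infty$ over $\Q$, and let $d\geq1$. There is a compact set $E\subset\R^n$ of Hausdorff dimension $n/d^{m+1}$ that avoids every nonzero polynomial of degree at most $d$ with coefficients in $F$.
\end{mythm}

The case $m=0$ is the theorem of M\'ath\'e and Fraser, and our proof of it uses no Diophantine approximation. We do not decide whether $n/d$ is attainable for $d\geq3$ and arbitrary real coefficients.

In the earlier constructions, the values of $f$ at the landmarks form a small, well-separated set. For Theorem \ref{Quadratic} we ask only that a fixed multiple of $f$ be close to an integer. We first build a set $Y$ whose additive structure is almost invariant under multiplication by the coefficients. The characters that are almost trivial on $Y$ and on its multiples give a second set $Y'$, of about the same density. This solves the problem for bilinear forms, with one argument in $Y$ and the other in $Y'$. The midpoints of neighbouring points of $Y$ and $Y'$ then solve it for all quadratic forms.

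Several ingredients have earlier sources. The almost invariance of boxes of integer polynomials in a transcendental number underlies an example of Green recorded by Konyagin and \L aba \cite{KL1}; see also \cite{ConlonLim}. Konyagin and \L aba \cite{KL2} also studied the related linear problem of distance sets for polygonal norms with generic slopes. Our construction of characters adapts the Bohr--Jessen proof of Kronecker's theorem \cite{BohrJessen}. The passage from landmarks to a compact set in Sections \ref{SingleScale} and \ref{Construction} follows \cite{Mathe} and \cite{Fraser}.

\section{Landmarks with a Gap}

Throughout, $K$ is $\R$ or a non-archimedean local field. In the second case, $q$ is the order of the residue field and a uniformizer has absolute value $1/q$. We give $K^n$ the maximum norm, so that the closed ball $B(x,\rho)$ has Haar measure comparable to $\rho^n$. A set $X$ is \textbf{$h$-dense} in $S$ if every point of $S$ is within distance $h$ of a point of $X$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

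Both theorems will be deduced from the following one.

\begin{mythm}\label{Framework}
Let $\beta\geq1$, and let $f_j:K^{nv_j}\to K$ be a countable family of nonzero polynomials. Assume that the characteristic of $K$ is zero or exceeds every $\deg f_j$. Suppose that each $f_j$, and each of its partial derivatives of any order, has landmarks of exponent $\beta$. Then there is a compact set $E\subset K^n$ of Hausdorff dimension $n/\beta$ that avoids every $f_j$.
\end{mythm}

The hypothesis keeps only two features of Fraser's landmark pairs: the landmarks are ubiquitous, and the values of the polynomial leave a gap near zero.

\begin{mydef}[Landmarks]\label{LandmarkDef}
A polynomial $f:K^l\to K$ has \textbf{landmarks of exponent $\beta$} if there is $c>0$ with the following property. For every $\epsilon>0$ there are $h\in(0,\epsilon)$, a set $X\subset K$ and an element $w\in K$ such that:
\begin{itemize}
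\item Ubiquity property: $X$ is $h$-dense in $B(0,1)$.
\item Gap property: $h^{\beta+\epsilon}\leq|w|\leq h$, and $|f(x)-w|\geq c|w|$ for all $x\in X^l$.
\end{itemize}
\end{mydef}

For an integer polynomial of degree $d$ on $\R^l$, M\'ath\'e's choice is $X=Q^{-1}\Z$ and $w=\frac12Q^{-d}$, which gives exponent $d$.

We fix a continuous homomorphism $\langle\cdot\rangle:K\to\R/\Z$. For $K=\R$ it is reduction modulo $1$. Otherwise we take one that vanishes on $B(0,1)$ but on no larger ball. Put $\chi(x)=e^{2\pi i\langle x\rangle}$, and let $\|x\|$ be the distance from $\langle x\rangle$ to $0$. Then $\|\cdot\|$ is subadditive and $\|x\|\leq|x|$. Every nontrivial subgroup of $\R/\Z$ has an element at distance at least $1/3$ from $0$, so we may fix $w_0\in K$ with $\|w_0\|\geq1/3$.

The next proposition is the heart of the paper. It is proved in Sections \ref{CharZero} and \ref{CharP}.

\begin{mypro}[Dual landmarks]\label{Dual}
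Let $A\subset K$ be finite and let $0<\epsilon<1/10$. There are arbitrarily small $h>0$ for which some set $Y\subset K$ is $h$-dense in $B(0,1)$, while
\[Y^*=\{\xi\in K:\ \|\xi ay\|\leq\epsilon\text{ for all }a\in A,\ y\in Y\}\]
is $h^{-1-\epsilon}$-dense in $B(0,h^{-3})$.
\end{mypro}

For $K=\R$ and $A=\{1\}$ one can take $Y=h\Z$, since then $Y^*\supset h^{-1}\Z$. The point is that an arbitrary finite set $A$ costs only a factor $h^{-\epsilon}$.

\begin{mylem}\label{Midpoint}
If the characteristic of $K$ is not $2$, then every polynomial $f:K^l\to K$ of degree at most $2$ has landmarks of exponent $2$.
\end{mylem}

\begin{proof}
Write $f(x)=\sum_{0\leq i\leq j\leq l}2a_{ij}x_ix_j$ with $x_0=1$. Apply Proposition \ref{Dual} with $A=\{a_{ij}\}$, with $\epsilon<1/(36(l+1)^2)$, and with $h$ small. We may assume $Y\subset B(0,2)$. Choose $\lambda\in K$ with $|\lambda|\asymp h^{-2-3\epsilon}$.

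For $y\in Y$ we have $\lambda y\in B(0,h^{-3})$. Hence there is $y'\in\lambda^{-1}Y^*$ with
\[|y-y'|\leq h^{-1-\epsilon}/|\lambda|\leq Ch^{1+2\epsilon}.\]
The set of midpoints $X_0=\{(y+y')/2:y\in Y\}$ is $2h$-dense in $B(0,1)$. For two midpoints $z_1$ and $z_2$,
\[2z_1z_2=y_1y_2'+y_1'y_2+\tfrac12(y_1-y_1')(y_2-y_2').\]
Multiply this identity by $\lambda a$, where $a\in A$. The first two terms on the right are controlled by the definition of $Y^*$, and the third has absolute value $O(h^{\epsilon})$. Therefore
\begin{equation}\label{Products}
\|2\lambda az_1z_2\|\leq3\epsilon\qquad(a\in A,\ z_1,z_2\in X_0).
\end{equation}

To deal with the terms of lower degree, pick $u\in X_0$ with $|u-1|\leq2h$ and put $X=u^{-1}X_0$. This set contains $1$ and is $h_1$-dense in $B(0,1)$, where $h_1=Ch$. For $x\in X^l$, all of $ux_0,\ldots,ux_l$ lie in $X_0$, so (\ref{Products}) gives $\|\lambda u^2f(x)\|\leq1/12$. With $w=w_0/(\lambda u^2)$ we obtain
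\[|\lambda u^2(f(x)-w)|\geq\|\lambda u^2f(x)-w_0\|\geq\tfrac14,\]
that is, $|f(x)-w|\geq|w|/(4|w_0|)$. Finally, $h_1^{2+4\epsilon}\leq|w|\leq h_1$ when $h$ is small. Since $\epsilon$ and $h$ can be taken arbitrarily small, the lemma follows.
\end{proof}

Theorem \ref{Quadratic} is the combination of Theorem \ref{Framework} and Lemma \ref{Midpoint}.

\section{Real and $p$-adic Landmarks}\label{CharZero}

In this section we prove Proposition \ref{Dual} when $K$ has characteristic zero. There is an integer $b\geq1$ such that $j^{-b}\leq|j|\leq j$ for all positive integers $j$: take $b=1$ for $\R$, and $b=[K:\Q_p]$ otherwise.

We use the Fourier transform $\widehat g(\xi)=\int g(x)\chi(-x\xi)\,dx$. In the non-archimedean case $B(0,1)$ is given measure $1$; see \cite[Chapters II and VII]{Weil} for the basic facts. Let $\varphi\geq0$ be a smooth even function on $\R$, supported in $[-1,1]$, with integral $1$ and $\widehat\varphi\geq0$. Put $\phi=\varphi$ if $K=\R$, and $\phi=\widehat\phi=1_{B(0,1)}$ otherwise. In both cases $\widehat\phi$ is nonnegative, even and rapidly decreasing. We write $\phi_t(x)=|t|^{-1}\phi(x/t)$.

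Let $A=\{a_1,\ldots,a_e\}$ and $a=(a_1,\ldots,a_e)$. Let $\cP(D,H)$ be the set of polynomials in $\Z[T_1,\ldots,T_e]$ of degree at most $D$ with coefficients in $[-H,H]$. Put $\eta=\epsilon/10$, and fix $D_0$ so large that
\[(1+\eta)^{D_0}>M,\qquad\text{where }M=\binom{D_0+e}{e}.\]
Define integers $s_i$ and $k_i$ by
\[s_0=1,\qquad k_i=\lceil(s_i+2M+3)/\eta\rceil,\qquad s_{i+1}=s_i+20bMk_i .\]
Let $H$ be a large integer. The parameters $s,s',k,D$ chosen below depend on $H$, but they range over a fixed finite set. All constants are therefore independent of $H$.

\subsection{An Almost Invariant Block}

The numbers $a_i$ may satisfy polynomial relations, exactly or approximately. We first find a range of scales at which every relation is either negligible or clearly false.

Let $V_i$ be the $\Q$-span of those $P\in\cP(D_0,H^2)$ with $|P(a)|\leq H^{-s_i}$. These spaces decrease and have dimension at most $M$, so $V_i=V_{i+1}$ for some $i\leq M$. Fix such an $i$ and put $V=V_i$, $s=s_i$, $s'=s_{i+1}$ and $k=k_i$. We claim that for $P\in\cP(D_0,H^2)$,
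\begin{equation}\label{Dichotomy}
|P(a)|>H^{-s}\quad\text{if }P\notin V,\qquad\qquad|P(a)|\leq H^{5bM-s'}\quad\text{if }P\in V.
\end{equation}
The first inequality holds by definition. For the second, choose a basis $P_1,P_2,\ldots$ of $V$ from the spanning set of $V_{i+1}$. By Cramer's rule, $P=\sum_j(u_j/u)P_j$ with integers $u\neq0$ and $u_j$ of size at most $M!\,H^{2M}$. Hence
\[|P(a)|\leq M(M!\,H^{2M})^{1+b}H^{-s'}\leq H^{5bM-s'}.\]

Let $N_D$ be the number of cosets of $V$ that meet $\cP(D,H)$. A nonzero constant in $\cP(0,H^2)$ has absolute value at least $H^{-2b}$ in $K$, so by (\ref{Dichotomy}) it is not in $V$. Thus $N_0=2H+1$ and $N_{D_0}\leq N_0^M$. By the choice of $D_0$, there is $D<D_0$ with $N_{D+1}\leq N_D^{1+\eta}$. Put $N=N_D$, so that
\[H\leq N\leq H^{2M}.\]
Let $H'=H^{1+\eta/M}$. The set $\cP(D+1,H')$ is covered by at most $3^MH^{\eta}$ translates of $\cP(D+1,H)$. Consequently,
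\begin{equation}\label{Cosets}
\cP(D+1,H')\text{ meets at most }N^{1+3\eta}\text{ cosets of }V.
\end{equation}

Choose one polynomial in $\cP(D,H)$ from each of the $N$ cosets that meet this set, and let $S\subset K$ be the set of their values at $a$. By (\ref{Dichotomy}), $S$ consists of $N$ points at mutual distances greater than $H^{-s}$. It lies in $B(0,CH)$.

\subsection{Random Sums of Blocks}

Choose $G\in K$ with $|G|\asymp NH^s$, and let $g_1,\ldots,g_k$ be independent random elements of $K$ with density $\phi_G$. Put
\[Y=\Bigl\{\sum_{j=1}^kg_j(\sigma_j-\sigma_j'):\ \sigma_j,\sigma_j'\in S\Bigr\},\]
\[h=N^{-(1-\eta)k},\qquad\tau=N^{-(1+4\eta)k},\qquad L=H^{s+2M+2}.\]
Note that $h\to0$ as $H\to\infty$, that $h^4\leq\tau$, and that $N^{-\eta k}\leq1/(HL)$.

\begin{mylem}\label{Ubiquity}
With probability tending to $1$ as $H\to\infty$, the set $Y$ is $h$-dense in $B(0,1)$.
\end{mylem}

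\begin{proof}
For fixed $g_1,\ldots,g_k$, let $\nu$ be the distribution of $\sum_jg_j\sigma_j$, where the $\sigma_j$ are independent and uniform on $S$. It is supported in $B(0,L)$. Choose $t\in K$ with $|t|\asymp h$ and $|t|\leq h$. The function
\[\Phi(x)=\int|\widehat\nu(\xi)|^2\,\widehat\phi(t\xi)\,\chi(x\xi)\,d\xi\]
is the convolution of $\phi_t$ with a measure supported on $Y$. It is therefore enough to show that $\Phi$ has no zero in $B(0,1)$.

If $|x|\leq1$ and $|\xi|\leq1/6$, then $\operatorname{Re}\chi(x\xi)\geq1/2$. If moreover $|\xi|\leq1/(6L)$, then $|\widehat\nu(\xi)|\geq1/2$ and $\widehat\phi(t\xi)\geq1/2$. So the frequencies $|\xi|\leq1/6$ contribute at least $c/L$ to $\operatorname{Re}\Phi(x)$.

If $|\xi|>1/6$, then $|G\xi(\sigma-\sigma')|\geq cN$ for distinct $\sigma,\sigma'\in S$. By independence and the decay of $\widehat\phi$,
\[\mathbb{E}|\widehat\nu(\xi)|^2=\Bigl(N^{-2}\sum_{\sigma,\sigma'\in S}\widehat\phi\bigl(G\xi(\sigma-\sigma')\bigr)\Bigr)^k\leq CN^{-k}.\]
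Hence
\[\mathbb{E}\int_{|\xi|>1/6}|\widehat\nu(\xi)|^2\,\widehat\phi(t\xi)\,d\xi\leq\frac{CN^{-k}}{h}\leq\frac{C}{HL}.\]
The integral on the left does not depend on $x$, and the lemma follows from Markov's inequality.
\end{proof}

For a $k$-tuple $\bP=(P_1,\ldots,P_k)$ of polynomials, write $z(\bP)=\sum_jg_jP_j(a)$. If every $P_j$ lies in $V\cap\cP(D_0,H^2)$, then (\ref{Dichotomy}) and the choice of $s'$ give
\begin{equation}\label{Tiny}
|z(\bP)|\leq LH^{5bM-s'}\leq H^{-8Mk}\leq h^4.
\end{equation}

\begin{mylem}\label{Separation}
With probability tending to $1$ as $H\to\infty$, we have $|z(\bP)|\geq\tau$ for every $\bP\in\cP(D+1,H')^k$ that is not in $V^k$.
\end{mylem}

\begin{proof}
Fix such a tuple and an index $j$ with $P_j\notin V$. Then $|P_j(a)|>H^{-s}$. Conditioning on the other variables, we see that $|z(\bP)|\leq2\tau$ has probability at most $C\tau H^s/|G|\leq C\tau$.

Choose one tuple in $\cP(D+1,H')^k$ from each nonzero coset of $V^k$ that meets this set. By (\ref{Cosets}), there are at most $N^{(1+3\eta)k}$ of these representatives. With probability $1-O(N^{-\eta k})$, all of them satisfy $|z(\bP)|>2\tau$. Since $2H'\leq H^2$, (\ref{Tiny}) shows that replacing a tuple by its representative changes $z(\bP)$ by at most $h^4\leq\tau$.
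\end{proof}

\subsection{The Dual Set}

Fix $g_1,\ldots,g_k$ for which the conclusions of both lemmas hold. It remains to find an element of $Y^*$ near a given $\xi_0\in B(0,h^{-3})$.

Let $r$ be the number of pairs $(j,\alpha)$ with $1\leq j\leq k$ and $\alpha$ a multi-index of order at most $D+1$. Put $\kappa=\epsilon/(2rH)$. By Poisson summation, the function
\[\psi(\theta)=\sum_{u\in\Z}\widehat\varphi(\kappa u)e^{2\pi iu\theta}\qquad(\theta\in\R/\Z)\]
vanishes unless $\theta$ is within $\kappa$ of $0$. Define
\[\Psi(\xi)=\prod_{j,\alpha}\psi\bigl(\langle\xi g_ja^\alpha\rangle\bigr)=\sum_{\bP}c_{\bP}\,\chi\bigl(\xi z(\bP)\bigr).\]
Here $\bP$ runs over all $k$-tuples of integer polynomials of degree at most $D+1$, and $c_\bP$ is the product of $\widehat\varphi(\kappa u)$ over the $r$ coefficients $u$ of $\bP$. In particular,
\[c_\bP\geq0,\qquad c_{\mathbf0}=1,\qquad\sum_\bP c_\bP\leq CH^r.\]

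Choose $\omega\in K$ with $|\omega|\asymp H/\tau$. Then
\begin{equation}\label{Average}
\int\Psi(\xi)\,\phi_\omega(\xi-\xi_0)\,d\xi=\sum_\bP c_\bP\,\chi\bigl(\xi_0z(\bP)\bigr)\,\widehat\phi\bigl(\omega z(\bP)\bigr).
\end{equation}
We divide the terms on the right into three classes.
\begin{itemize}
\item Suppose $\bP\notin\cP(D+1,H')^k$. Since $\kappa H'\geq cH^{\eta/M}$ and $\widehat\varphi$ decreases rapidly, the sum of $c_\bP$ over these tuples is $O(1/H)$.
\item Suppose $\bP\in\cP(D+1,H')^k$ and $\bP\notin V^k$. By Lemma \ref{Separation}, $|\omega z(\bP)|\geq cH$, so $\widehat\phi(\omega z(\bP))=O(H^{-r-1})$. These terms also contribute $O(1/H)$.
\item Suppose $\bP\in\cP(D+1,H')^k\cap V^k$. By (\ref{Tiny}), $|\xi_0z(\bP)|\leq h$. So each of these terms has nonnegative real part, and the term $\bP=\mathbf0$ equals $1$.
\end{itemize}
For large $H$, uniformly in $\xi_0$, the integral (\ref{Average}) is therefore nonzero. Hence $\Psi(\xi)\neq0$ for some $\xi$ with
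\[|\xi-\xi_0|\leq|\omega|\leq N^{(1+5\eta)k}\leq h^{-1-\epsilon}.\]
This $\xi$ satisfies $\|\xi g_ja^\alpha\|\leq\kappa$ for all pairs $(j,\alpha)$.

If $y\in Y$ and $1\leq i\leq e$, then $a_iy=z(\bP)$ for some $\bP\in\cP(D+1,2H)^k$. So $\|\xi a_iy\|\leq2Hr\kappa=\epsilon$, and $\xi\in Y^*$. This proves Proposition \ref{Dual} in characteristic zero.\qed

\section{Landmarks in Function Fields}\label{CharP}

Now suppose that $K$ has characteristic $p$. The proof of Proposition \ref{Dual} is shorter here, because the blocks are finite groups and the duality is exact.

For a subgroup $\Gamma\subset K$, let $\Gamma^\perp$ be the group of all $\xi$ such that $\chi(\xi\gamma)=1$ for every $\gamma\in\Gamma$. Recall that $(\Gamma^\perp)^\perp=\Gamma$ when $\Gamma$ is closed, and that $B(0,\rho)^\perp=B(0,1/\rho)$ when $\rho$ is a power of $q$.

Let $\eta=\epsilon/10$, and let $S_D$ be the $\mathbb{F}_p$-span of the monomials of degree at most $D$ in the elements of $A$. The dimension of $S_D$ is positive and grows at most polynomially in $D$. We may therefore fix $D$ such that $\#S_{D+1}\leq N^{1+\eta}$, where $N=\#S_D$. Fix $G\in K$ with $|G\sigma|>1$ for every nonzero $\sigma\in S_{D+1}$.

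For large $k$, let $g_1,\ldots,g_k$ be independent and uniform in $B(0,|G|)$. Put
\[Y=\sum_{j=1}^kg_jS_D,\qquad W=\sum_{j=1}^kg_jS_{D+1}.\]
By the ultrametric inequality, these finite groups lie in a ball $B(0,L)$, where $L>1$ is independent of $k$. Let $h\asymp N^{-(1-\eta)k}$ and $\tau\asymp N^{-(1+2\eta)k}$ be powers of $q$.

For $|\xi|\geq1$, the probability that $\xi\in Y^\perp$ is
\[\prod_{j=1}^k\mathbb{E}\Bigl(\frac1N\sum_{\sigma\in S_D}\chi(\xi g_j\sigma)\Bigr)=N^{-k}.\]
So the expected measure of $Y^\perp\cap\{1\leq|\xi|\leq1/h\}$ is at most $N^{-k}/h$, which tends to $0$. This set is a union of balls of radius $1/L$, so it is empty with probability tending to $1$. In that event $(Y+B(0,h))^\perp\subset B(0,1)$. By duality $Y+B(0,h)\supset B(0,1)$, which says that $Y$ is $h$-dense in $B(0,1)$.

For each nonzero tuple $(\sigma_1,\ldots,\sigma_k)\in S_{D+1}^k$, the probability that $|\sum_jg_j\sigma_j|\leq\tau$ is at most $\tau$. There are at most $N^{(1+\eta)k}$ such tuples, so $W\cap B(0,\tau)=\{0\}$ with probability tending to $1$. In that event the open subgroup $W^\perp+B(0,1/\tau)$ has trivial annihilator, and hence equals $K$.

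Since $aY\subset W$ for all $a\in A$, we have $W^\perp\subset Y^*$. Also $1/\tau\leq h^{-1-\epsilon}$ for large $k$. This completes the proof of Proposition \ref{Dual}.\qed

\section{Landmarks for Polynomials of Higher Degree}

Theorem \ref{Higher} follows from Theorem \ref{Framework} and the next lemma, because a field of finite transcendence degree over $\Q$ is countable.

\begin{mylem}\label{HigherLandmarks}
Let $f:\R^l\to\R$ be a polynomial of degree at most $d$ whose coefficients generate a field of transcendence degree at most $m$. Then $f$ has landmarks of exponent $\beta=d^{m+1}$.
\end{mylem}

\begin{proof}
Let $a$ be the tuple of coefficients of $f$, and put $\Omega(D,H)=\{P(a):P\in\cP(D,H)\}$. Let $r_D$ be the dimension over $\Q$ of the span of the monomials in $a$ of degree at most $D$. The affine Hilbert polynomial of $\Q[a]$ has degree equal to the transcendence degree \cite[Chapter 9]{CLO}, so $r_D\leq C(D+1)^m$. These monomials generate a free abelian group of rank $r_D$, and hence $\#\Omega(D,H)\leq C_DH^{r_D}$ for $H\geq1$.

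Let $Q$ be a large integer. Define
\[D_0=0,\quad D_{j+1}=dD_j+1,\qquad H_0=Q,\quad H_{j+1}=H_j^d(\log Q)^2,\qquad X_j=Q^{-d^j}\Omega(D_j,H_j).\]
The finite sets $X_j$ increase with $j$. Let $h_j$ be the least $h$ for which $X_j$ is $h$-dense in $[-1,1]$, and write $h_j=Q^{-u_j}$. We have $1/\#X_j\leq h_j\leq1/Q$ and $D_j\leq jd^j$. So, for any fixed $J$ and all sufficiently large $Q$,
\[1\leq u_j\leq d^jr_{D_j}+1\leq C'(j+1)^m\beta^j\qquad(0\leq j\leq J),\]
where $C'$ is independent of $J$. Given $\epsilon>0$, choose $J$ with $(\beta+\epsilon/2)^J>C'(J+1)^m\beta^J$. Then $u_{j+1}\leq(\beta+\epsilon/2)u_j$ for some $j<J$. For this $j$,
\begin{equation}\label{SlowGrowth}
h_{j+1}\geq h_j^{\beta+\epsilon/2}.
\end{equation}

Since $Q^{d^j}\leq H_j$, both $X_j$ and $f(X_j^l)$ are contained in $Q^{-d^{j+1}}\Omega(D_{j+1},CH_j^d)$. Therefore, for large $Q$, the sum of one element of $X_j$ and $O(\log Q)$ elements of $\pm f(X_j^l)$ lies in $X_{j+1}$.

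Suppose that every $w\in[h_{j+1}/2,h_j]$ is within $w/2$ of an element of $f(X_j^l)$. Given $t\in[-1,1]$, subtract an element of $X_j$ so that the remainder has absolute value at most $h_j$. As long as the remainder has absolute value at least $h_{j+1}/2$, subtracting an element of $\pm f(X_j^l)$ reduces it by a factor of at least $2$. The process stops after $O(\log Q)$ steps. It follows that $X_{j+1}$ is $(h_{j+1}/2)$-dense in $[-1,1]$, contrary to the definition of $h_{j+1}$.

So there is $w\in[h_{j+1}/2,h_j]$ with $|f(x)-w|\geq w/2$ for all $x\in X_j^l$. By (\ref{SlowGrowth}), $w\geq h_j^{\beta+\epsilon}$ for large $Q$. Definition \ref{LandmarkDef} is satisfied with $X=X_j$, $h=h_j$ and $c=1/2$.
\end{proof}

\section{Avoidance at a Single Scale}\label{SingleScale}

We turn to the proof of Theorem \ref{Framework}. Near a point where the gradient is nonzero, a translation of one variable moves the gap to zero.

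\begin{mypro}\label{OneScale}
Let $g:K^{nv}\to K$ be a polynomial with landmarks of exponent $\beta$. Let $z=(z_1,\ldots,z_v)$ be a tuple of distinct points of $K^n$ with $\nabla g(z)\neq0$. Then there is $\rho>0$ with the following property. For every $\epsilon>0$ there are $h\in(0,\epsilon)$ and a set $Z\subset K^n$, $h$-dense in $B(0,1)$, such that $g(x)\neq0$ whenever $x\in B(z,\rho)$ and each of $x_1,\ldots,x_v$ is within $h^{\beta+\epsilon}$ of a point of $Z$.
\end{mypro}

\begin{proof}
After relabelling, we may assume that the derivative $\gamma$ of $g$ at $z$ with respect to the first coordinate of $x_1$ is nonzero. Let $e_1$ be the first basis vector of $K^n$. There is a polynomial $R$ with $R(z,0)=\gamma$ and
\[g(y_1+te_1,y_2,\ldots,y_v)=g(y)+tR(y,t).\]
Let $c$ be the constant in Definition \ref{LandmarkDef}. Choose $\rho$ so that the balls $B(z_i,2\rho)$ are disjoint, and so that $|R(y,t)/\gamma-1|\leq c/2$ for $y\in B(z,2\rho)$ and $|t|\leq\rho$.

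Apply Definition \ref{LandmarkDef} with a small parameter $\epsilon_0\leq\epsilon/2$ to obtain $h_0$, $X$ and $w$. Put $t=-w/\gamma$. Form $Z$ from $X^n$ by adding $te_1$ to those points that lie in $B(z_1,2\rho)$. Then $Z$ is $h$-dense in $B(0,1)$, where $h=(1+1/|\gamma|)h_0$. Put $\delta=h^{\beta+\epsilon}$. If $\epsilon_0$ is small, then $h<\epsilon$ and $|t|+\delta\leq\rho$.

Let $x$ be as in the statement, and choose $x_i'\in Z$ within $\delta$ of $x_i$. The point $x_i'$ comes from a point $y_i\in X^n\cap B(z_i,2\rho)$. So $x_1'=y_1+te_1$, and $x_i'=y_i$ for $i>1$. Hence
\[|g(x')|=|g(y)-wR(y,t)/\gamma|\geq|g(y)-w|-\tfrac c2|w|\geq\tfrac c2|w|.\]
On the other hand, $|g(x)-g(x')|\leq C\delta\leq C'h_0^{\epsilon/2}|w|$, with $C'$ independent of $\epsilon_0$. For small $\epsilon_0$ this gives $g(x)\neq0$.
\end{proof}

\section{Construction of the Set: Avoidance at Multiple Scales}\label{Construction}

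Let $g$ range over the polynomials $f_j$ and all their partial derivatives. For each $g$, the set of tuples of distinct points at which $\nabla g\neq0$ is covered by countably many of the balls $B(z,\rho)$ from Proposition \ref{OneScale}. List all the resulting pairs of a polynomial and a ball as $(g_k,U_k)$, $k\geq1$. If the list is finite or empty, we fill it up with stages at which nothing is to be avoided and $Z=K^n$.

\paragraph{Stage 0} Let $E_0=B(0,1)$ and $\delta_0=1$.

\paragraph{Stage $k$} Suppose that $E_{k-1}$ is a finite union of disjoint balls of radius $\delta_{k-1}$. Apply Proposition \ref{OneScale} to $(g_k,U_k)$ with
\[\epsilon_k=\min\{1/k,\ \delta_{k-1}^k/100\}.\]
We obtain $h_k<\epsilon_k$ and a set $Z_k$. Put $\delta_k=h_k^{\beta+\epsilon_k}$, so that $\delta_k\leq h_k$.

Let $m_k=\lceil c_0(\delta_{k-1}/h_k)^n\rceil$, where $c_0$ is a small constant depending on $K$ and $n$. In each ball $I$ of $E_{k-1}$, choose $m_k$ points at mutual distances at least $5h_k$ whose $2h_k$-neighbourhoods lie in $I$. Move each of them by at most $h_k$ to a point of $Z_k$. Let $E_k$ be the union of the balls of radius $\delta_k$ centred at the resulting points. Then $E_k\subset E_{k-1}$, and distinct balls of $E_k$ are at distance at least $h_k$.

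\medskip
Put $E=\bigcap_kE_k$. Suppose that $f_j(x)=0$ for a tuple $x$ of distinct points of $E$. By the assumption on the characteristic, some partial derivative of $f_j$ is a nonzero constant. Take a derivative of minimal order that does not vanish at $x$, and remove one differentiation from it. The result is a polynomial $g$ with $g(x)=0$ and $\nabla g(x)\neq0$. Then $g=g_k$ and $x\in U_k$ for some $k$. Every point of $E$ is within $\delta_k$ of a point of $Z_k$, so this contradicts Proposition \ref{OneScale}. Hence $E$ avoids every $f_j$.

\subsection{Hausdorff Dimension of $E$}

The set $E_k$ consists of $O(h_k^{-n})=O(\delta_k^{-n/\beta})$ balls of radius $\delta_k$. Thus $\dim_HE\leq n/\beta$.

For the lower bound, let $\mu$ be the probability measure on $E$ that gives each ball of $E_k$ mass $\mu_k=(m_1\cdots m_k)^{-1}$. Fix $0<s<n/\beta$. Since $\delta_{k-1}\geq h_k^{1/k}$, we have for all large $k$
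\[\mu_k\leq1/m_k\leq Ch_k^{n(1-1/k)}\leq\delta_k^s.\]
Let $J$ be a ball of radius $r$, where $\delta_k\leq r<\delta_{k-1}$ and $k$ is large.

\paragraph*{Case 1: $r\leq h_k$.} The ball $J$ meets $O(1)$ balls of $E_k$, so $\mu(J)\leq C\delta_k^s\leq Cr^s$.

\paragraph*{Case 2: $r>h_k$.} The ball $J$ meets $O((r/h_k)^n)$ balls of $E_k$, so
\[\mu(J)\leq C\Bigl(\frac r{h_k}\Bigr)^n\frac{\mu_{k-1}}{m_k}\leq C'\Bigl(\frac r{\delta_{k-1}}\Bigr)^n\delta_{k-1}^s\leq C'r^s.\]

By the mass distribution principle, $\dim_HE\geq s$. This proves Theorem \ref{Framework}, and with it Theorems \ref{Quadratic} and \ref{Higher}.\qed

\section{Applications and Sharpness}

Our first application extends Falconer's example \cite{Falconer} from the Euclidean distance to all quadratic polynomials over a prescribed countable field. The deduction is the one that M\'ath\'e \cite{Mathe} uses for distance sets.

\begin{mycor}\label{Null}
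Let $F$ be a countable subfield of $\R$. There is a compact set $E\subset\R^n$ of Hausdorff dimension $n/2$ such that $f(E^v)$ has Lebesgue measure zero for every $v$ and every polynomial $f:\R^{nv}\to\R$ of degree at most $2$ with coefficients in $F$.
\end{mycor}

\begin{proof}
Let $E$ avoid all nonzero polynomials of degree at most $2$ over $F$. If the compact set $f(E^v)$ had positive measure, Steinhaus's theorem would give $x,x'\in E^v$ and a nonzero rational $t$ with $f(x)-f(x')-t=0$. Identify the variables that correspond to equal points. The result is a polynomial over $F$ that vanishes at distinct points of $E$. It is nonzero, because its constant term is $-t$. This is a contradiction.
\end{proof}

For instance, given any real sequence $\theta_1,\theta_2,\ldots$, there is a compact set $E\subset\R$ of dimension $1/2$ such that $\theta_1E\cdot E+\cdots+\theta_kE\cdot E$ is null for every $k$.

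\begin{mycor}\label{Patterns}
\begin{enumerate}
\item Given countably many triangles, there is a compact subset of $\R^n$ of Hausdorff dimension $n/2$ that does not contain the vertices of a triangle similar to any of them.
\item Given countably many four-point subsets of $\R$, there is a compact subset of $\R$ of Hausdorff dimension $1/2$ that contains no image of any of them under a M\"obius transformation.
\end{enumerate}
\end{mycor}

\begin{proof}
Apply Theorem \ref{Quadratic} to the polynomials
\[(x_1-x_2)\cdot(x_1-x_2)-\theta\,(x_1-x_3)\cdot(x_1-x_3)\qquad\text{and}\qquad(x_1-x_3)(x_2-x_4)-\theta\,(x_1-x_4)(x_2-x_3).\]
In the first family $\theta$ runs over the squared ratios of side lengths of the triangles, and in the second over the cross-ratios of the four-point sets.
\end{proof}

M\'ath\'e \cite{Mathe} records the equilateral case of the first statement. For a transcendental cross-ratio, the bounds $1/(v-1)$ and $n/(dk)$ give $1/3$ and $1/4$ in the second.

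We finish by showing that Theorem \ref{Quadratic} is sharp over $\R$. For even $n$ this follows from the right-angle theorem of \cite{Harangi}. To cover all $n$, we apply the argument of that paper to a product set.

\begin{mypro}\label{Sharp}
No Borel set $E\subset\R^n$ of Hausdorff dimension greater than $n/2$ avoids the polynomial
\[(x_2-x_1)\cdot(x_3-x_1)+(x_5-x_4)\cdot(x_6-x_4).\]
\end{mypro}

\begin{proof}
Choose disjoint compact sets $E',E''\subset E$ of dimension greater than $n/2$. Their product has dimension greater than $n$, so it contains a compact set $T$ with $0<\mathcal{H}^s(T)<\infty$ for some $s\in(n,2n)$. The slicing theorem \cite[Theorem 10.11]{Mattila} states that $T\cap(z+W)$ has dimension $s-n$ for $\mathcal{H}^s$-almost every $z\in T$ and almost every $n$-dimensional subspace $W\subset\R^{2n}$.

We can therefore choose $z=(x_1,x_4)\in T$ and $W$ such that $T\cap(z+W)$ and $T\cap(z+W^\perp)$ are both infinite, and such that both projections $\R^n\times\R^n\to\R^n$ are injective on $W$ and on $W^\perp$. Pick $(x_2,x_5)\neq z$ in the first slice. Then pick $(x_3,x_6)$ in the second slice with $x_3\notin\{x_1,x_2\}$ and $x_6\notin\{x_4,x_5\}$. The six points are distinct, and the polynomial vanishes at them because $W$ is orthogonal to $W^\perp$.
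\end{proof}

The restriction to degree two in Theorem \ref{Quadratic} enters at a definite place. For a cubic polynomial, the set to be dualized would have to contain all products of two landmarks. The products of two elements of our set $Y$ involve the $k(k+1)/2$ numbers $g_ig_j$, and the sums they generate are far too numerous. We do not know whether every real cubic polynomial is avoided by a set whose dimension is bounded below independently of the number of variables and of the transcendence degree of the coefficients.

\end{document}
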